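\documentclass[aps,prd,amsmath,nofootinbib]{revtex4}
\usepackage{amssymb}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Papaloizou-Pringle instability of slender accretion tori around Kerr black holes of arbitrary spin and tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we develop an analytic theory of the Papaloizou-Pringle instability of accretion tori that are {\it tilted} with respect to the spin of a Kerr black hole. That the instability survives a tilt is known from simulations, for a finite set of spins and angles. We treat irrotational polytropic tori, the tilted counterparts of tori with constant specific angular momentum, in the test-fluid approximation and to leading order in their thickness. Their low-frequency modes obey a $2\times2$ eigenvalue problem that involves no expansion in the spin, the tilt or the field strength. We find that every nondegenerate equilibrium with radius $r>(7+2\sqrt6)M\approx11.9M$ is dynamically unstable, for {\it all} spins and {\it all} tilt angles, and we bound its growth rate from below. We show that such equilibria exist at every stable radius if the misalignment is weak, and for every spin and tilt if the radius is large. For weak misalignment we obtain the growth rates in closed form. We also find a second instability, absent in aligned tori, which twists the torus. It operates between the innermost stable orbit and a critical radius that equals $8M$ for slowly spinning black holes.
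\end{abstract}

\maketitle

\section{Introduction}

A black hole (BH) surrounded by a thick torus is a common outcome of compact binary mergers and of stellar collapse. The torus need not lie in the equatorial plane of the BH. Mergers of neutron stars with BHs whose spin is misaligned, for instance, leave tilted remnants~\cite{Foucart,Kawaguchi}. The lifetime of these systems and their gravitational wave emission depend on their stability against non-axisymmetric perturbations.

Papaloizou and Pringle~\cite{PP} discovered that tori with constant specific angular momentum have growing non-axisymmetric modes (PPI hereafter). For slender Newtonian tori the growth rate was derived by Blaes~\cite{Blaes85}, and the long-wavelength modes were analyzed by Goldreich, Goodman and Narayan~\cite{GGN}. The oscillations of relativistic slender tori were classified in~\cite{BAF}. Numerical relativity simulations later showed that the PPI also develops in self-gravitating tori and turns them into sources of gravitational waves~\cite{Korobkin,Kiuchi,Bamber}. All of these works start from an axisymmetric equilibrium.

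What is known about the PPI of tilted tori comes from simulations. Following the test-fluid evolutions of~\cite{Fragile}, Mewes et al.~\cite{Mewes} evolved self-gravitating tori with BH spins up to $0.5$ and tilts up to $30^\circ$. Their unstable models stayed unstable for each spin and tilt that they tried. Tsokaros et al.~\cite{Tsokaros} used constraint-satisfying data with spins near $0.97$ and tilts of $0^\circ$, $45^\circ$, $90^\circ$ and $180^\circ$, and Ruiz et al.~\cite{Ruiz} recently added magnetic fields to the same four models. The instability appeared in every case. We are not aware of a result that covers a continuous range of spins and tilts, or of an expression for the growth rate of a tilted torus. The obstacle is that such a torus is neither stationary nor axisymmetric, so that the usual separation of variables fails.

Motivated by these simulations, we address the question analytically in the limit of a slender torus. We exploit the fact that a rigidly precessing torus still has one Killing symmetry. Its cross section is described by an affine motion~\cite{Dyson}, as in the Newtonian ring model of Fairbairn and Ogilvie~\cite{FO}. Its slow perturbations are described by Whitham's modulation theory~\cite{Whitham,Lighthill}. The stability then depends on a convexity property of Kerr geodesics, which we prove for all spins and tilts. The reduction of the fluid equations is a leading-order asymptotic expansion, as in~\cite{Blaes85,GGN}, and we state its assumptions where they are used. The properties of the reduced equations are proved without further approximation.

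This paper is organized as follows. Section~\ref{sec:frame} collects the equations for the geodesics and the fluid. In Section~\ref{sec:setup} we build the equilibria and derive the perturbation equations. Section~\ref{sec:results} contains our results, which are discussed in Section~\ref{sec:disc}. The appendices give the proof of convexity and some consistency checks. We set $G=c=M=1$, where $M$ is the BH mass, so that the spin lies in $0\le a\le1$. The indices $b,c$ run over $t,\phi$, and the index $A$ over $1,2$.

\section{Mathematical framework}
\label{sec:frame}

\subsection{Spacetime and spherical orbits}

We use Boyer-Lindquist coordinates with $z=\cos\theta$, $\Sigma=r^2+a^2z^2$ and $\Delta=r^2-2r+a^2$, and write $p_b=(-E,L)$. Geodesics parametrized by Mino time $\lambda$ are the zero-energy orbits of~\cite{Carter,Mino}
\begin{equation}
\mathcal H=\frac{\Sigma}{2}\left(g^{\mu\nu}p_\mu p_\nu+1\right)
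=\frac12\left(\Delta p_r^2-F+p_\theta^2+T^2+a^2z^2\right),
\label{eq:H}
\end{equation}
where $F=\cP^2/\Delta-r^2$, $\cP=E(r^2+a^2)-aL$ and $T=L/\sin\theta-aE\sin\theta$. A prime denotes $d/d\lambda$, and $\av{\cdot}$ is the average in $\lambda$ over one latitudinal period.

The center of the torus follows a bound, stable spherical orbit, for which $\partial_rF=0$. Its Carter constants are $K=F(r)$ and $Q=K-(L-aE)^2$. Closed parametrizations of these orbits are given in~\cite{Shakura,Teo}. We use an equivalent one in terms of a tilt angle $0\le\iota\le\pi$. With
\begin{equation}
u=\frac1r,\qquad j=\frac{a\cos\iota}{\sqrt r},\qquad e=\frac{a^2\sin^2\iota}{r},\qquad \nu=ue,\qquad
\cC=1-3u+2uj,\qquad N=\cC^{-1/2},
\end{equation}
it reads
\begin{equation}
E=N(1-2u+uj),\qquad L-aE=N(\sqrt r\cos\iota-a),\qquad Q=N^2r\sin^2\iota .
\end{equation}
Substitution gives $\cP=N\Delta$ and $\partial_r(\cP/\Delta)=-2N(1-j)/\Delta$, and confirms that $\partial_rF=0$. Conversely, $N=\cP/\Delta$ determines $j$ for any spherical orbit, and $Q\ge0$ is the condition $|j|\le a/\sqrt r$. We speak of {\it weak misalignment} when $e$ is small. This includes any spin at small tilt and any tilt at small spin.

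We need the abbreviations
\begin{align}
\cB&=1+uj, & \cD&=\Delta/r^2=1-2u+uj^2+\nu, & \cE&=1-u(2-j)^2,\nonumber\\
\cX&=1-6u+8uj-3uj^2+\nu, & \cY&=1-4uj+3uj^2+\nu, & \cZ&=1-8u+12uj-5uj^2 .
\end{align}
They satisfy $\cY-\cX=6u(1-j)^2$, $\cD-\cX=4u(1-j)^2$, $\cX+\cY=2(\cC+\nu)$ and $\cZ=\cE-4u(1-j)^2$. The radial Mino frequency $\Upsilon_r$ is given by
\begin{equation}
\kappa\equiv-\tfrac12\partial_r^2F=uN^2\cX/\cD,\qquad \Upsilon_r^2=\Delta\kappa=N^2r\cX ,
\end{equation}
so that stable orbits have $\cX>0$. The latitudinal motion obeys
\begin{equation}
z'^2=\Theta\equiv Q-\cA z^2+\beta z^4,\qquad \beta=a^2(1-E^2)=a^2uN^2\cE,\qquad \cA=Q+L^2+\beta=N^2r\cY .
\end{equation}

\subsection{Orbital action and precession}

On the two-parameter family of spherical orbits we define the action
\begin{equation}
\Lambda(E,L)=|L|+\frac1{2\pi}\oint p_\theta\,d\theta .
\end{equation}
Let $\vartheta$ be the conjugate phase, which advances by $2\pi$ in each latitudinal period. Up to periodic terms, $t=\bar x^t$ and $\phi=\bar x^\phi\pm\vartheta$, where $\bar x^\phi$ is the mean longitude of the node. Hamilton-Jacobi theory gives~\cite{Schmidt}
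\begin{equation}
\frac{d\bar x^b}{d\vartheta}=-\Lambda^b,\qquad
\Lambda^b\equiv\frac{\partial\Lambda}{\partial p_b}=-\frac{1}{\Omega_\theta}\,(1,\Omega_{\rm p}),
\label{eq:geo}
\end{equation}
where $\Omega_\theta$ is the latitudinal frequency and $\Omega_{\rm p}$ is the Lense-Thirring precession frequency. We write $\Lambda^{bc}$ for the Hessian of $\Lambda$.

For $a>0$ we describe a variation of $(E,L)$ by two numbers $(X,Y)$, defined by
\begin{equation}
\delta E=u^{3/2}X,\qquad a\,\delta(L-aE)=\sqrt r\,(Y+jX).
\label{eq:XY}
\end{equation}
At fixed $r$ we then have $\delta\cP=\sqrt r\,[(1-j)X-Y]$ and
\begin{equation}
B\equiv\partial_r\!\left(\frac{\cP\,\delta\cP}{\Delta}\right)=\frac{2N\sqrt u}{\cD}\left[(\cC+\nu)X+u(1-j)Y\right].
\label{eq:B}
\end{equation}

\subsection{Matter evolution}

The torus is an isentropic perfect fluid with pressure $P\propto\rho^{1+1/n}$, rest-mass density $\rho$ and specific enthalpy $h$. We neglect its self-gravity. We take the flow to be irrotational, $p_\mu=hu_\mu=\partial_\mu\psi$. For an aligned torus this is the condition of constant specific angular momentum. With $w=(h^2-1)/2$, the fluid equations are
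\begin{equation}
\mathcal H(x,\partial\psi)+\Sigma w=0,\qquad
\partial_\mu\!\left(\frac{\rho}{h}\frac{\partial\mathcal H}{\partial p_\mu}\right)=0
\label{eq:fluid}
\end{equation}
in the coordinates $(t,\phi,r,z)$. The flow lines are therefore orbits of the Hamiltonian $\mathcal H+\Sigma w$, with proper time $d\tau=h\Sigma\,d\lambda$. We denote by $\varepsilon\ll1$ the ratio of the thickness of the torus to its radius. Then $P/\rho=O(\varepsilon^2)$, and $w=(n+1)P/\rho$ at leading order.

\section{Equilibrium and setup}
\label{sec:setup}

\subsection{Slender tilted tori}

We first consider a thin tube of fluid that is invariant under a Killing vector $\chi=\chi^b\partial_b$. Its center is a spherical geodesic dragged along $\chi$ by a parameter $s$. The choice
\begin{equation}
\bar x^b=(s-\vartheta)\Lambda^b,\qquad \chi^b=\Lambda^b
\label{eq:ring}
\end{equation}
is unchanged when $s$ and $\vartheta$ both increase by $2\pi$. It gives a closed torus that precesses rigidly at the rate $\Omega_{\rm p}$. We keep $\chi$ general, because nearby values are needed for the perturbations.

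In an invariant irrotational flow $\chi^bp_b$ is uniform. Neighboring flow lines thus have $\delta p_b=\ell\,\hat\chi_b$, with $\hat\chi_b=(-\chi^\phi,\chi^t)$. We compare them with the central line at equal $z$, and call their displacements $x=\delta r$ and $\varphi=\hat\chi_b\,\delta x^b$. Solving the first of Eqs.~\eqref{eq:fluid} for $p_\theta$ to second order, and using $d\theta=p_\theta\,d\lambda$, we obtain the Hamiltonian $H_2+\Sigma w$ for the displacements, with
\begin{align}
H_2&=\tfrac12\Delta p_r^2+\tfrac12\kappa x^2-Bx\ell+\frac{g\,\ell^2}{2z'^2},\label{eq:H2}\\
g&=\Theta\left(\delta T^2-\frac{\delta\cP^2}{\Delta}\right)+(1-z^2)\left(N\delta\cP-T\delta T\right)^2
=\frac{\Sigma^2}{\Delta}\left[\chi^\mu\chi_\mu+(\chi^\mu u_\mu)^2\right].\label{eq:g}
\end{align}
Here $B$, $\delta\cP$ and $\delta T$ refer to the variation $\delta p_b=\hat\chi_b$. The function $g$ is a polynomial in $z^2$, and it is positive when $\chi$ is not tangent to the orbit.

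The pole at the turning points disappears in the variable $W=z'\varphi$. Dropping a total derivative, the Lagrangian belonging to $H_2$ is
\begin{equation}
L_2(x,W)=\frac{x'^2}{2\Delta}-\frac{\kappa x^2}{2}+\frac{W'^2}{2g}+\frac{W^2}{2}\frac{d}{dz}\!\left(\frac{z''}{g}\right)
+\frac{B}{g}\,x\,(z'W'-z''W)+\frac{B^2z'^2}{2g}\,x^2 .
\label{eq:L2}
\end{equation}

We now set $(x,W)=y^A\,(x_A,W_A)$, where the Lagrangian labels $y^A$ fill the disk $|y|^2\le2n+4$. The Jacobian of the map $(\lambda,s,y)\mapsto(t,\phi,r,z)$ is, up to sign, $D=x_1W_2-x_2W_1$. The continuity equation is therefore solved by
\begin{equation}
w=(n+2)\,\Pi D^{-1/n}\left(1-\frac{|y|^2}{2n+4}\right),
\end{equation}
where the constant $\Pi$ is fixed by the rest mass per unit $s$. The mass-weighted mean of $y^Ay^B$ is $\delta^{AB}$. That of $P/\rho$ is $\Pi D^{-1/n}$, which is $(n+1)/(n+2)$ times the central value $(P/\rho)_{\rm c}$. The pressure force is linear in $y$, so the ansatz solves the leading-order equations exactly if $(x_A,W_A)$ obey the Euler-Lagrange equations of
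\begin{equation}
\mathcal L=L_2(x_1,W_1)+L_2(x_2,W_2)-n\,\Sigma\,\Pi D^{-1/n}.
\label{eq:env}
\end{equation}

An {\it equilibrium} is a periodic solution with $D>0$ and two symmetries. It is even in $\lambda$ about a turning point. After half a period, $x_1$ and $W_2$ repeat while $x_2$ and $W_1$ change sign. The only remaining component of the vorticity is the conserved Wronskian of the two columns. By the first symmetry it is odd in $\lambda$, so it vanishes.

We call an equilibrium {\it nondegenerate} if the linearized equations have no nonzero solution with the half-period symmetry. In that case it depends smoothly on $\chi$, and we define, at fixed $\Pi$,
\begin{equation}
V(\chi)=-\frac1{2\pi}\oint\mathcal L\,d\lambda,\qquad V_{bc}=\frac{\partial^2V}{\partial\chi^b\partial\chi^c}.
\end{equation}

Two scaling properties of $V$ hold for any spin and tilt. First, $\oint\mathcal L\,d\lambda$ is stationary under a common rescaling of $x_A$ and $W_A$, which gives $V=\frac{n+1}{2\pi}\oint\Sigma\,\Pi D^{-1/n}d\lambda$. Second, the map $(\chi,W_A)\to(k\chi,kW_A)$ leaves $L_2$ unchanged and multiplies $D$ by $k$. A further rescaling of $x_A$ and $W_A$ by $k^{-\alpha/2}$, with $\alpha=1/(n+1)$, multiplies all of $\mathcal L$ by $k^{-\alpha}$. Hence $V$ is homogeneous of degree $-\alpha$, and
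\begin{equation}
V_{bc}\chi^b\chi^c=\alpha(\alpha+1)V=\frac{\mathcal T}{\Omega_\theta}>0,\qquad
\mathcal T\equiv\frac{\Omega_\theta}{2\pi}\oint\left(\frac P\rho\right)_{\rm c}d\tau .
\label{eq:stiff}
\end{equation}
The quantity $\mathcal T$ is the time average of $(P/\rho)_{\rm c}/u^t$.

\subsection{Existence of the equilibria}
\label{sec:exist}

From now on $(X,Y)$ denote the components~\eqref{eq:XY} of $\hat\chi$ whenever $g$, $B$ or $V$ is concerned. Writing $g=g_0+g_1z^2+\dots$, Eq.~\eqref{eq:g} gives
\begin{equation}
\frac{a^2u}{N^2r}\,g_0=Y^2+e\left\{X^2-\frac{u}{\cD}\left[(1-j)X-Y\right]^2\right\}.
\label{eq:g0}
\end{equation}
In the same normalization $g$ depends on $z$ only through $a^2uz^2=O(e)$, and $Bz'/\sqrt g$ carries a factor $\sqrt e$. We rescale $z$ by $\sin\iota$, $\lambda$ by the period, and $x$ and $W$ by constants. The coefficients of the equations are then analytic in $(u,j,\sqrt e,X/Y)$, also at $u=0$, and they are constant when $e=0$. For the closed torus~\eqref{eq:ring}, $X/Y$ is analytic in $(u,j,e)$ near $e=0$ (Appendix~\ref{app:hess}). It tends to zero uniformly as $r\to\infty$, because $\Omega_{\rm p}\simeq2a/r^3$.

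At $e=0$ there is the constant solution $x_2=W_1=0$, $x_1=x_*$, $W_2=W_*$, with
\begin{equation}
\kappa x_*^2=\frac{\cA W_*^2}{g_0}=r^2\,\Pi\,(x_*W_*)^{-1/n}\equiv C\ \propto\ g_0^{-\alpha/2}.
\label{eq:base}
\end{equation}
Setting $x_1=x_*(1+f_1)$, $W_2=W_*(1+f_2)$, $x_2=x_*f_3$ and $W_1=W_*f_4$, the linearized equations are
\begin{align}
\frac{f_1''}{\Upsilon_r^2}+2f_1+\frac{f_1+f_2}{n}&=0, & \frac{f_2''}{\cA}+2f_2+\frac{f_1+f_2}{n}&=0,\nonumber\\
\frac{f_3''}{\Upsilon_r^2}+f_3+f_4&=0, & \frac{f_4''}{\cA}+f_3+f_4&=0 .
\label{eq:lin}
\end{align}
The symmetry allows only even multiples of the orbital frequency $\sqrt\cA$ in the first pair, and only odd multiples in the second.

Since $0<\Upsilon_r^2\le\cA$, the squared eigenfrequencies of the first pair lie in $(0,(2+2/n)\cA]$. For $n>1$ they are below $4\cA$. Those of the second pair are $0$ and $\cA+\Upsilon_r^2\in(\cA,2\cA]$. No allowed frequency is an eigenfrequency, so the implicit function theorem applies.

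For $n>1$, which includes the adiabatic indices $4/3$ and $5/3$, a nondegenerate equilibrium therefore exists at every stable radius when $e$ is small enough. The argument also holds at $u=j=e=0$, and $j^2+e\le u$. There is thus a radius beyond which the equilibrium exists for every spin and every tilt.

\subsection{Perturbation equations}
\label{sec:mod}

We consider irrotational perturbations with fixed azimuthal number $m\ne0$ that evolve over $O(1/\varepsilon)$ orbits, and let $\varepsilon\to0$ at fixed $(r,a,\iota)$. We assume that the equilibrium is nondegenerate. We also assume that no other internal mode of the cross section is in exact resonance with a harmonic of the orbit, so that higher-order corrections remain small. The cross section then adjusts adiabatically to the local value of $\chi$.

We label the cross sections by the enclosed rest mass, normalized so that $s$ has period $2\pi$. No net mass crosses a surface of constant $s$, although individual fluid elements do because of the shear. Let $\bar x^b(\vartheta,s)$ and $\bar p_b(\vartheta,s)$ be the mean coordinates and the mass-weighted momenta of a cross section, averaged over an orbit. The local Killing vector is $\chi^b=\partial_s\bar x^b$.

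Terms linear in $y$ cancel in the mean over a cross section, so its center follows a geodesic up to $O(\varepsilon^2)$. Energy and angular momentum are conserved exactly. These two facts give
\begin{equation}
\partial_\vartheta\bar x^b=-\Lambda^b(\bar p)+O(\varepsilon^2),\qquad
\partial_\vartheta\bar p_b=-\partial_s\mathcal F_b ,
\label{eq:cons}
\end{equation}
where the flux $\mathcal F_b$ is the sum of a pressure and a Reynolds stress. It is of order $\varepsilon^2$, and can thus be evaluated on the steady tube:
\begin{equation}
\mathcal F_b=\frac1{2\pi}\oint\Big[\Sigma\,\Pi D^{-1/n}\,\partial_bs+\sum_A\ell_A\hat\chi_b\,v_A^c\,\partial_cs\Big]d\lambda .
\end{equation}
Here $\chi^b\partial_bs=1$, and $v^c_A=\partial H_2/\partial(\delta p_c)$ is the drift of column $A$ in $(t,\phi)$. At the turning points we take the finite part, which amounts to dropping a total derivative.

The flux is a gradient, $\mathcal F_b=-\partial V/\partial\chi^b$, as can be seen by contracting with two independent vectors. Along $\chi$ the Reynolds stress drops out, and both sides equal $\alpha V$. Next take $q^b$ with $q^b\partial_bs=0$ and $\hat\chi_bq^b=1$, so that $\hat q_b=-\partial_bs$. In the Hamiltonian form of the action, $\chi$ appears only through $\delta p_b=\ell\hat\chi_b$ in $H_2$. The action is stationary in the other variables, and hence
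\begin{equation}
q^b\frac{\partial V}{\partial\chi^b}=\frac1{2\pi}\oint\sum_A\ell_A\,\hat q_c\,v_A^c\,d\lambda=-q^b\mathcal F_b .
\end{equation}

We now linearize Eqs.~\eqref{eq:cons} about Eq.~\eqref{eq:ring}. For slow modes $\partial_\vartheta=O(\varepsilon)$ and $\delta\bar p=O(\varepsilon)\,\delta\bar x$, which leaves
\begin{equation}
\partial_\vartheta\delta\bar x^b=-\Lambda^{bc}\delta\bar p_c,\qquad
\partial_\vartheta\delta\bar p_b=V_{bc}\,\partial_s^2\delta\bar x^c .
\end{equation}
The omitted terms are the $O(\varepsilon^2)$ term in Eq.~\eqref{eq:cons}, the dependence of $V$ on $\bar p$, and the non-adiabatic and cubic parts of the flux. Each is smaller by a factor $\varepsilon$ than the terms retained. For modes $\propto\exp(ims+\sigma\bar x^t)$ with integer $m$ we have $\partial_\vartheta=\sigma/\Omega_\theta$ and $\partial_s=im+O(\varepsilon)$. The dispersion relation is therefore
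\begin{equation}
\det\left(\sigma^2\,\delta^b_{\ c}-m^2\Omega_\theta^2\sum_{d=t,\phi}\Lambda^{bd}V_{dc}\right)=0 .
\label{eq:disp}
\end{equation}

\section{Results}
\label{sec:results}

\subsection{PPI growth for arbitrary spin and tilt}

The matrix $V_{bc}$ depends on the solution of Eq.~\eqref{eq:env}, which is not known in closed form at large $e$. We can nevertheless decide the stability, because Eq.~\eqref{eq:stiff} gives one component of $V_{bc}$ exactly and $\Lambda^{bc}$ is a property of the geodesics alone.

We write
\begin{equation}
\Lambda^{bc}\delta p_b\,\delta p_c=I_0\,\cM(X,Y),\qquad I_0=\frac1{2\pi}\oint d\lambda .
\end{equation}
The quadratic form $\cM$ is computed exactly in Appendix~\ref{app:hess}. It equals $\cM_\star+O(\nu)$, where
\begin{equation}
\cM_\star=3X^2+\frac u\cX\left[3(1-j)X+Y\right]^2+\frac{6u(1-j)}{\cY}XY+u\left(\frac{3\cE}{2\cY^2}-\frac1\cY\right)Y^2 .
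\label{eq:Mstar}
\end{equation}
The identities of Section~\ref{sec:frame} give, for the matrix of this form,
\begin{equation}
\cM_{\star XX}=\frac{3(\cC+\nu)}{\cX},\qquad \det\cM_\star=\frac{9u(\cC+\nu)\cZ}{2\cX\cY^2}.
\label{eq:detM}
\end{equation}
In Appendix~\ref{app:convex} we prove that, for all $0<a\le1$ and all $\iota$,
\begin{equation}
\cM\ge\tfrac15\,\cZ\,(X^2+uY^2)\quad\text{and}\quad\cZ>0\qquad\text{if}\qquad r>r_*\equiv7+2\sqrt6 .
\label{eq:convex}
\end{equation}
Thus $\Lambda^{bc}$ is positive definite outside $r_*$. The radius cannot be lowered in this statement, since $\det\cM$ changes sign at $r_*$ for $a=1$ and $\iota=\pi$.

With $\Lambda^{bc}$ positive definite, Eq.~\eqref{eq:disp} is a symmetric eigenvalue problem and both roots $\sigma^2$ are real. The larger one is the maximum of a Rayleigh quotient. Using $\chi$ as the trial vector and Eq.~\eqref{eq:stiff}, we get
\begin{equation}
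\sigma^2\ge m^2\Omega_\theta^2\,\frac{V_{bc}\chi^b\chi^c}{(\Lambda^{-1})_{bc}\chi^b\chi^c}
=\frac{m^2\Omega_\theta\,\mathcal T}{(\Lambda^{-1})_{bc}\chi^b\chi^c}>0 ,
\end{equation}
where $(\Lambda^{-1})_{bc}$ is the inverse of $\Lambda^{bc}$.

The denominator has a simple meaning. The variation $\delta p_b=k(\Lambda^{-1})_{bc}\chi^c$ changes $\Lambda^b$ by $k\Lambda^b$. By Eq.~\eqref{eq:geo} it keeps $\Omega_{\rm p}$ fixed, while $\delta\Omega_\theta=-k\Omega_\theta$ and $\delta\Lambda=k(\Lambda^{-1})_{bc}\chi^b\chi^c$.

We arrive at our main result. {\it For every spin $0<a\le1$ and every tilt $0<\iota<\pi$, a nondegenerate slender torus at $r>7+2\sqrt6$ has a growing mode for each $m\neq0$. To leading order in the thickness, its growth rate satisfies}
\begin{equation}
\sigma^2\ \ge\ -\,m^2\,\mathcal T\left(\frac{\partial\Omega_\theta}{\partial\Lambda}\right)_{\Omega_{\rm p}}>0 .
\label{eq:main}
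\end{equation}
Aligned and antialigned tori, and non-rotating BHs, are the case $e=0$ of the next subsection.

Equation~\eqref{eq:main} also shows why the tilt cannot remove the instability. An overdensity pushes the fluid ahead of it, which gains action, slows down and falls back into the overdensity. This is the negative-mass mechanism known from particle beams~\cite{Nielsen}. A tilted torus can also respond by changing its orbital plane, but outside $r_*$ its effective mass is negative in both degrees of freedom. As $r\to\infty$ the bound tends to $3m^2(P/\rho)_{\rm c}/r^2$, the exact Newtonian value (Appendix~\ref{app:checks}).

\subsection{Growth rate for weak misalignment}

For small $e$ and $n>1$ we can find both roots at any stable radius. We expand about the solution~\eqref{eq:base}. At order $\sqrt e$, the mixed term of Eq.~\eqref{eq:L2} adds $CS\,(f_3+2f_4)$ to $\mathcal L$ after an integration by parts, with $S=Bz\sqrt{\cA/(\kappa g_0)}$. The last two of Eqs.~\eqref{eq:lin} acquire the sources $S$ and $2S$, and their solution is
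\begin{equation}
f_3=2S,\qquad f_4=(2R-1)S,\qquad R=\cY/\cX .
\end{equation}
This is the internal warp that keeps the cross section from precessing differentially.

At order $e$, three terms in $\av{\mathcal L}$ depend on $\chi$ other than through $C$:
\begin{itemize}
\item the warp contributes $2RC\av{S^2}$;
\item the last term of Eq.~\eqref{eq:L2} contributes $\frac12C\av{S^2}$;
\item the variation of $g$ in the $W^2$ term contributes $\frac32Cg_1\av{z^2}/g_0$.
\end{itemize}
The zeroth-order value is $-(n+1)C\propto g_0^{-\alpha/2}$. Up to a factor independent of $\chi$, we find
\begin{equation}
V\propto\cG^{-\alpha/2}\left[1+O(e^2)\right],\qquad
\cG=\frac{a^2u}{N^2r}\left[g_0+(4R+1)\frac{B^2\av{z'^2}}{\kappa}+3g_1\av{z^2}\right].
\label{eq:V}
\end{equation}
The remainder is analytic in $\chi$ and may be differentiated. The function $\cG$ is a quadratic form equal to $Y^2+O(e)$, and we only need its $X^2$ coefficient.

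To obtain it we put $X=1$ and $Y=0$. Equations~\eqref{eq:g0} and~\eqref{eq:B}, with $\av{z'^2}\simeq Q/2$, give $e\,\cC/\cD$ and $2(4R+1)e\,\cC^2/(\cD\cX)$ for the first two terms.

For the third term we may take $e=0$ and $j\ne0$ in $g_1$, and extend to $j=0$ by continuity. The direction $Y=0$ is then tangent to the family of circular orbits, so that $N\delta\cP-T\delta T$ vanishes at $z=0$. Equation~\eqref{eq:g} gives $g_1=-\cA\,\cC/\cD$. With $\av{z^2}\simeq Q/(2\cA)$ the third term is $-3e\,\cC/(2\cD)$.

Using $4\cC-\cX=3\cD$ at $e=0$, the sum is
\begin{equation}
\cG_{XX}=e\,\frac{\cC\,(16\,\cC\cY+3\cD\cX)}{2\cD\cX^2}>0 .
\label{eq:GXX}
\end{equation}
To leading order, the Hessian of $V$ in the variables $(X,Y)$ is
\begin{equation}
V_{YY}=\alpha(\alpha+1)\frac V{Y^2},\qquad V_{XX}=-\alpha\,\cG_{XX}\frac V{Y^2},\qquad V_{XY}=O(e).
\end{equation}

The map~\eqref{eq:XY} has Jacobian $u/a$, and passing from $\chi$ to $\hat\chi$ replaces the Hessian of $V$ by its adjugate. The matrix in Eq.~\eqref{eq:disp} therefore has trace
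\begin{equation*}
(a/u)^2I_0\left(\cM_{XX}V_{YY}-2\cM_{XY}V_{XY}+\cM_{YY}V_{XX}\right)
\end{equation*}
and determinant $(a/u)^4I_0^2\det\cM\,(V_{XX}V_{YY}-V_{XY}^2)$.

At $e=0$ we have $u^t=N\cB$, $\Omega_\theta I_0=1/(r^2u^t)$ and $|Y|=ar\cB$ (Appendix~\ref{app:hess}). The larger root is then
\begin{equation}
\sigma_1^2=\frac{3m^2}{r^2}\left(\frac P\rho\right)_{\rm c}\frac{\cC^2}{\cB^4\cX}\,\left[1+O(e)\right].
\label{eq:s1}
\end{equation}
This is the principal mode of the PPI. It grows at every stable radius, including those inside $r_*$. The aligned limit of Eq.~\eqref{eq:s1} can also be obtained from the equations of~\cite{BAF}. What the formula adds is that a tilt enters, up to $O(e)$, only through the replacement of $a$ by $a_\parallel=a\cos\iota$.

\subsection{Disk twist and a second instability}

Dividing the determinant by the square of the trace gives
\begin{equation*}
\frac{\sigma_2^2}{\sigma_1^2}=-\frac{\cG_{XX}\det\cM}{(\alpha+1)\,\cM_{XX}^2}+O(e^2).
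\end{equation*}
With Eqs.~\eqref{eq:detM} and~\eqref{eq:GXX} this becomes
\begin{equation}
\frac{\sigma_2^2}{\sigma_1^2}=-\frac{n+1}{n+2}\,\frac{a^2\sin^2\iota}{r^2}\,
\frac{16\,\cC\cY+3\cD\cX}{4\cD\cX\cY^2}\;\cZ+O(e^2).
\label{eq:s2}
\end{equation}
The eigenvector is close to the direction $Y=0$, which in terms of $\delta\bar x^b$ is $\partial_\phi+(a+r^{3/2}\cos\iota)\,\partial_t$. This is a rotation about the spin axis, combined with a time shift that cancels the displacement along the orbit. The mode therefore moves the line of nodes by an amount that varies around the torus, and we call it the twist mode.

All factors in Eq.~\eqref{eq:s2} have a fixed sign except $\cZ$. {\it A weakly misaligned slender torus thus has a second growing mode if}
\begin{equation}
r^2-8r+12\,a_\parallel\sqrt r-5a_\parallel^2<0 ,
\label{eq:twist}
\end{equation}
{\it while the twist mode oscillates if the inequality is reversed.} The threshold is shifted by $O(e)$.

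At $e=0$ we have $\cZ=\cX-2u(1-j)^2$, so the unstable band starts at the innermost stable orbit for every spin. For slowly spinning BHs it is $6<r<8$, whatever the tilt. Its outer edge is $7-2\sqrt6$ for $a_\parallel\to1$ and $7+2\sqrt6$ for $a_\parallel\to-1$.

The growth rate is proportional to $a\sin\iota$, so this instability needs both a spin and a tilt. It is slower than the PPI, and Eq.~\eqref{eq:s2} applies when the torus is thin enough that $m\varepsilon$ is small compared with $\sigma_2/\sigma_1$. The tilt can be regarded as a vertical epicyclic wave of finite amplitude. The twist mode is then a sideband instability of that wave, of the type described by Lighthill~\cite{Lighthill}.

\section{Discussion}
\label{sec:disc}

We have derived the dispersion relation of the low-frequency modes of a slender irrotational torus at any tilt to the spin of a Kerr BH. The simulations of~\cite{Mewes,Tsokaros,Ruiz} had found the PPI at a number of isolated spins and tilts. For slender tori we have extended this finding to the entire range $0\le a\le1$, $0\le\iota\le\pi$ outside $r_*\approx11.9M$, with the lower bound~\eqref{eq:main} on the growth rate. For weak misalignment we have extended it to every stable radius. We have also found a twist instability close to the BH which, to our knowledge, has not been reported before.

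The tori of~\cite{Tsokaros,Ruiz} have their density maxima at coordinate radii of $17$--$20M$, outside $r_*$. Those of~\cite{Mewes} lie closer in, but have $e\lesssim0.01$. Equation~\eqref{eq:s1} suggests a weak dependence on the tilt for such parameters, in line with what was seen there. This comparison can only be qualitative, because the simulated tori are thick, massive and accreting. Both accretion and self-gravity can suppress the PPI~\cite{Blaes87,GN}. Our results therefore do not conflict with the stable model {\tt D2} of~\cite{Mewes}, and they say nothing about the precession of the BH or the saturation of the instability.

Three questions remain open within the slender limit. We have shown that the equilibria exist for small $e$ and for large $r$, without explicit constants. Elsewhere Eq.~\eqref{eq:main} applies to any nondegenerate equilibrium that exists. For strong misalignment inside $r_*$, wherever $\cM$ is indefinite, the stability depends on all components of $V_{bc}$, which would have to be computed from Eq.~\eqref{eq:env}. Finally, we have not proved that the expansion in $\varepsilon$ converges. A simulation of a thin tilted torus in the band~\eqref{eq:twist} would test both the expansion and the twist mode.

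\appendix

\section{The Hessian of the action}
\label{app:hess}

Let $\cJ=Q+L^2$, $Z=z^2$ and $\eta=\beta Q/\cA^2=\nu\cE/\cY^2$. Then $p_\theta^2=\cJ-\beta Z-L^2/(1-Z)$.

At fixed $L$ and $\beta$ we have $\partial\Lambda/\partial\cJ=I_0/2$, and $\sqrt\cA\,I_0$ is an analytic function of $\eta$. Moreover $\Lambda-\sqrt\cJ\to0$ as $\cJ\to\infty$. Hence $\Lambda$ is analytic in $(\cJ,\beta,\beta L^2)$, and so in $(E,aL,a^2)$. For $\chi^b=\Lambda^b$ the components of $\hat\chi$ are
\begin{equation}
X=r^{3/2}\,\partial_L\Lambda,\qquad
Y=-\frac a{\sqrt r}\left[\partial_E\Lambda+(a+r^{3/2}\cos\iota)\,\partial_L\Lambda\right].
\end{equation}
It follows that $X/a$ and $Y/a$ are analytic in $(u,j,e)$. For equatorial orbits the bracket is the inverse orbital frequency $r^{3/2}\cB$, which gives $|Y|=ar\cB$ at $e=0$.

We differentiate $\oint p_\theta\,d\theta$ twice along a straight line in the $(E,L)$ plane, treating it as a contour integral around the turning points. With $q_0=\delta\cJ/2$ and $q_1=a^2E\,\delta E$, the result is
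\begin{equation}
\cM=\tfrac12\delta^2\cJ+a^2\delta E^2\av Z
-\left\langle\frac{(\cJ-\beta Z)\,\delta L^2-2(q_0+q_1Z)L\,\delta L+(1-Z)(q_0+q_1Z)^2}{\Theta}\right\rangle ,
\label{eq:Mraw}
\end{equation}
where the last average is a finite part. Its numerator is $\sum_kc_kZ^k$, with
\begin{align}
c_0&=\cJ\delta L^2-2q_0L\,\delta L+q_0^2, & c_1&=-\beta\,\delta L^2-2q_1L\,\delta L+2q_0q_1-q_0^2,\nonumber\\
c_2&=q_1^2-2q_0q_1, & c_3&=-q_1^2 .
\end{align}

We put $\zeta=\cA Z/Q$ and $\mu_k=-\av{\zeta^k/(1-\zeta+\eta\zeta^2)}$. The averages of $(z/z')'$ and $(z^3/z')'$ vanish, while $\av{\Theta/\Theta}=1$ and $\av{Z\Theta/\Theta}=\av Z$. These four relations give
\begin{equation}
\mu_0=\eta\mu_2,\qquad \mu_1=1+2\eta\mu_2,\qquad \mu_2=\frac{2-\av\zeta}{1-4\eta},\qquad \mu_3=\frac{\mu_2-3\av\zeta}{2\eta}.
\label{eq:mu}
\end{equation}
The last term of Eq.~\eqref{eq:Mraw}, including its sign, becomes
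\begin{equation*}
\frac{(\beta c_0+Qc_2)\mu_2}{\cA^2}+\frac{c_1\mu_1}{\cA}+\frac{Q^2c_3\mu_3}{\cA^3}.
\end{equation*}

The radius changes by $B/\kappa$ along the family of spherical orbits, so that
\begin{equation}
\tfrac12\delta^2K=\frac{\delta\cP^2}{\Delta}+\frac{B^2}{\kappa}=4X^2+\frac u\cX\left[3(1-j)X+Y\right]^2 .
\end{equation}
We introduce $U=Y+\nu X$, $\varsigma=2-j$ and $E_1=1-u\varsigma$, in terms of which $a\,\delta L=\sqrt r\,(U+j\cB X)$. From $\cJ=K+2aEL-a^2E^2$ we obtain
\begin{align}
q_0&=N\sqrt r\left[\cB(1-uj\varsigma)X-u\varsigma U\right],\qquad q_1=N\sqrt r\,a^2u^2E_1X,\nonumber\\
\tfrac12\delta^2\cJ&=(3+\cB^2-u\nu)X^2+2uXU+\frac u\cX\left[3(1-j)X+Y\right]^2,\nonumber\\
\beta c_0&=N^4r^2\cE\left(uU^2+\nu\cB^2X^2\right),\nonumber\\
c_1&=N^2r\left\{-uU^2+2u\left[3(1-j)+\nu-\cY\right]XU+\cB\left[\nu(\cB+2E_1)-\cB\cY\right]X^2\right\}.
\end{align}
Collecting terms, the exact Hessian is
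\begin{equation}
\cM=\frac u\cX\left[3(1-j)X+Y\right]^2+k_1X^2+2uk_2XU+uk_3U^2,
\label{eq:M}
\end{equation}
with
\begin{align}
k_1&=3-u\nu-2\eta\mu_2\cB^2+\frac\nu\cY\left[\mu_1\cB(\cB+2E_1)+u\av\zeta\right]
+\frac{\nu\mu_2}{\cY^2}\left[\cE\cB^2+a^2u^2E_1^2-2\cB(1-uj\varsigma)E_1\right]-\frac{\nu^2E_1^2\mu_3}{\cY^3},\nonumber\\
k_2&=\frac{3(1-j)+\nu}{\cY}+\frac{2\eta\mu_2}{\cY}\left[3(1-j)+\nu-\cY\right]+\frac{\nu\varsigma E_1\mu_2}{\cY^2},\nonumber\\
k_3&=\frac{\cE\mu_2}{\cY^2}-\frac{\mu_1}{\cY}.
\end{align}
As $\nu\to0$ we have $\mu_1\to1$ and $\mu_2\to3/2$, and Eq.~\eqref{eq:M} reduces to Eq.~\eqref{eq:Mstar}.

\section{Convexity of the action}
\label{app:convex}

This appendix proves Eq.~\eqref{eq:convex}. For $r>r_*$ and $a\le1$ we have $u<0.085$, $|j|\le\sqrt u<0.29$, $|uj|<0.025$ and $\nu\le u^2<0.0071$. It follows that
\begin{equation}
0.9<\cY<1.12,\qquad 0<\cX<1,\qquad 0.55<\cE\le1,\qquad \cC>0.69,\qquad 0<E_1<1 .
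\end{equation}
Since $\cY=1-2uj\varsigma+a^2u^2$ and $4j<\varsigma$, we also have $\cY^2\ge1-4uj\varsigma\ge\cE$. Hence $0\le\eta\le\nu$.

The latitudinal motion is $\zeta=\zeta_-\,\mathrm{sn}^2$, with $\zeta_-=2/(1+\sqrt{1-4\eta})$ and elliptic modulus $k^2=\eta\zeta_-^2$. From $1/2\le\av{\mathrm{sn}^2}\le1/(2\sqrt{1-k^2})$ we get $1/2\le\av\zeta\le1/2+\eta$. Equations~\eqref{eq:mu} then yield
\begin{equation}
1\le\mu_1\le1+3.1\,\nu,\qquad 1.5\le\mu_2\le1.55,\qquad \mu_3\le3.1 .
\end{equation}

We discard the positive terms in $k_1-3$, and use $\cB^2<1.051$, $\cB(1-uj\varsigma)<1.06$ and $0<3(1-j)+\nu-\cY<3$. This gives
\begin{align}
k_1-3&\ge-(0.085+3.26+4.06+0.04)\,\nu\ge-7.45\,\nu,\nonumber\\
0\le k_2-\frac{3(1-j)}{\cY}&\le(1.12+10.34+4.39)\,\nu\le15.9\,\nu,\nonumber\\
k_3-\left(\frac{3\cE}{2\cY^2}-\frac1\cY\right)&\ge-3.5\,\nu,\qquad |k_3|<0.7 .
\end{align}
Substituting $U=Y+\nu X$ in Eq.~\eqref{eq:M}, we find
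\begin{equation}
\cM-\cM_\star\ge-\nu\left(7.5X^2+9.7\sqrt u\,|XY|+3.5\,uY^2\right)\ge-11\,\nu\,(X^2+uY^2).
\label{eq:b1}
\end{equation}

Next we write $\cZ$ as
\begin{equation}
\cZ=(1+\sqrt u)^2(1-2\sqrt u-5u)+12u^{3/2}(1+a_\parallel)+5u^2(1-a_\parallel^2).
\end{equation}
The first term is positive exactly when $r>r_*$, and the other two are non-negative. Since $1+a_\parallel\ge(1-a_\parallel^2)/2$ and $\nu\le u^2(1-a_\parallel^2)$, we obtain
\begin{equation}
\cZ>(6\sqrt r+5)\,\nu\ge25\,\nu .
\label{eq:b2}
\end{equation}

By Eq.~\eqref{eq:detM}, $\cM_\star$ is then positive definite. In the variables $(X,\sqrt u\,Y)$ its trace is at most $[3(\cC+\nu)+1.61]/\cX$. Its smaller eigenvalue is at least the determinant divided by the trace, so that
\begin{equation}
\cM_\star\ge\frac{4.5\,(\cC+\nu)\,\cZ}{\cY^2\left[3(\cC+\nu)+1.61\right]}\,(X^2+uY^2)\ge\tfrac23\,\cZ\,(X^2+uY^2).
\label{eq:b3}
\end{equation}
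Equations~\eqref{eq:b1}, \eqref{eq:b2} and~\eqref{eq:b3} give Eq.~\eqref{eq:convex}, because $2/3-11/25>1/5$.

\section{Consistency checks}
\label{app:checks}

We compare the reduction with two Newtonian results that were obtained directly from the linearized fluid equations, and we check the Hessian in the same limit. Let $\Omega$ be the orbital frequency, and let $\beta_{\rm t}^2=2(n+1)(P/\rho)_{\rm c}/(r\Omega)^2$ be the usual thickness parameter.

For $r\to\infty$, Eq.~\eqref{eq:s1} becomes $\sigma_1^2=3m^2\beta_{\rm t}^2\Omega^2/[2(n+1)]$. This is the growth rate of the principal mode found in~\cite{Blaes85}.

In the same limit Eq.~\eqref{eq:GXX} gives $\cG_{XX}=19e/2$. By Eq.~\eqref{eq:g0}, a vertical corrugation of the torus has mean squared slope $eX^2/(2Y^2)$. By Eq.~\eqref{eq:V}, it changes the specific energy by $-\frac{19}{2}\Pi D^{-1/n}$ times this quantity. The comoving frequency of a vertical epicyclic wave is therefore shifted by $-19m^2\beta_{\rm t}^2\Omega/[4(n+2)]$. This equals the $m^2$ term in Eq.~(66) of~\cite{Blaes07}, which was derived by second-order perturbation theory.

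Finally, the Newtonian field of a mass with the Kerr quadrupole has the averaged Hamiltonian $-1/(2\Lambda^2)+a^2(1-3L^2/\Lambda^2)/(4\Lambda^6)$. Along $X=1$, $Y=0$ it gives
\begin{equation}
\delta^2\Lambda=r^{-1/2}\left[3+\tfrac34a^2u^2\,(7\cos^2\iota-1)\right].
\end{equation}
The terms of the same order in Eq.~\eqref{eq:M} are $\cM=3+9uj^2-\frac32\nu$, and $I_0=r^{-1/2}(1-\frac32uj^2+\frac14\nu)$. Their product reproduces this expression.

\end{document}
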